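# A pigeonhole proof that the Socolar–Taylor tile is aperiodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Socolar–Taylor hexagon tiles the plane and that none of its tilings has a nonzero period. The two matching rules reduce to one alternation condition on a three-valued labelling of the triangular lattice. The last nonzero binary digit of a lattice point satisfies this condition. Conversely, the pigeonhole principle, applied to the four corners of a rhombus, shows that any period of such a labelling can be halved. The proof uses no enumeration of patches, no supertiles and no limiting construction.

## 1. The theorem and its history

The *Socolar–Taylor tile* [1] is a marked regular hexagon. Draw it with vertices at the top and bottom, and measure directions from its centre. Its markings are as follows.

- A horizontal black *long stripe* joins the two vertical edges, passing off centre. Two short black stripes cut off the top and bottom corners. Each edge is met by one stripe, always at the same nonzero distance from its midpoint.
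- The diameter in direction 30° is blue, and the diameter in direction 150° is red. The vertical diameter has one red half and one blue half.

Copies may be translated, rotated and reflected. As in [1], the colours stand for right- and left-handed flags, so a reflection also exchanges red and blue. Which colour has which name is immaterial. A tiling is *legal* if it obeys two rules.

**R1.** Black stripes continue across every edge.

**R2.** For every edge, the two half-diameters that prolong it at its two ends have different colours.

**Theorem** (Socolar and Taylor [1, Theorem 1]). *There is a legal tiling of the whole plane, without gaps or overlaps. No legal tiling is invariant under a nonzero translation.*

### Previous proofs

The simplest complete proof I know is the direct one in [1]. It follows forced placements to find a small black ring, then a second ring, and then a honeycomb of rings. It checks that the remaining tiles inherit both rules at twice the scale. For existence, it inserts infinitely many honeycombs, checks the stripes and colours that each one forces on its predecessors, and finally fills a central tile and twelve infinite spokes.

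The second proof in [1], which goes back to Taylor [3], uses fourteen half-hexagons and needs a third rule. Baake, Gähler and Grimm [4] study the corresponding substitution.

Lee and Moody [5] describe the tilings by 2-adic parameters, using separate edge-shifting and colouring constructions and distinguishing generic from singular cases. In [6] they prove nonperiodicity for the related non-singular double hexagon tilings, by induction on nested triangles.

Walton and Whittaker [7] have a short nonperiodicity argument for a different tile, in which R2 is replaced by another rule. Chéritat [8] studies R1 alone, which allows periodic tilings.

### What is new

The contribution is the proof. To my knowledge, the following parts of it are new.

1. **An exact reduction from twelve tile orientations and two rules to three labels and one rule** (Lemma 1). After this step, stripes, colours and handedness play no further role.
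2. **An existence proof by one computation on an arbitrary line** (Lemma 2). It verifies both rules, in all directions and at all scales, at once.
3. **A pigeonhole and majority argument for the forced structure** (Lemma 3). It examines four points, has no case distinctions, and replaces the chain of forced placements.

Several ingredients are borrowed. Socolar and Taylor observed that R1 and R2 have the same form at two scales [1, 2]. Rescaling by 2 is also their strategy, in the tradition of Robinson [9]. The labelling in Lemma 2 is the known half-hex pattern, whose 2-adic description is given in [4, Section 1], following Frettlöh. Constraining a last-nonzero-digit function along lines is also the idea of the "Sudoku" of Greenfeld and Tao [10].

No result from these papers is used below.

## 2. Three labels and one rule

A tiling by congruent regular hexagons is edge-to-edge, because 180° is not a multiple of 120°. We may therefore take the tile centres to be the triangular lattice $L=\mathbb Zu+\mathbb Zv$, where $u$ and $v$ are the unit vectors in directions 0° and 60°.

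Let $V=L/2L$, and write $\bar x\in V$ for the *residue* of $x\in L$. The group $V$ has four elements, each its own negative. The sum of two distinct nonzero elements is the third.

A *step* is a vector of $L$ of length $1$ or $\sqrt3$. The steps in directions $0^\circ,30^\circ,\dots,150^\circ$ are
$$u,\qquad u+v,\qquad v,\qquad 2v-u,\qquad v-u,\qquad v-2u,$$
and the other six are their negatives. Every step belongs to a basis of $L$, so its residue is nonzero. Two steps have the same residue exactly when they are parallel or perpendicular. A *line* is a set $x+\mathbb Zr$, where $x\in L$ and $r$ is a step.

The *label* of a tile is the residue of a unit step parallel to its long stripe. It records only which of the three possible directions that stripe has.

**Definition.** A labelling $c:L\to V\setminus\{0\}$ is *alternating* if, along every line $x+\mathbb Zr$, the two labels other than $\bar r$ alternate. That is, once the terms equal to $\bar r$ are deleted from $(c(x+nr))_{n\in\mathbb Z}$, no two consecutive terms are equal. The remaining sequence may be finite or empty.

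**Lemma 1.** *A labelling comes from a legal tiling if and only if it is alternating.*

*Proof.* Give each tile a sign in each of the twelve step directions.

- Towards an edge, the sign is $+$ if the black stripe meets that edge counterclockwise from its midpoint, and $-$ otherwise.
- Towards a vertex, the sign is $+$ for blue and $-$ for red.

R1 concerns tiles whose centres are at distance $1$, and R2 concerns those at distance $\sqrt3$. Along a shared edge, counterclockwise for one tile is clockwise for the other. So the two rules together say that *tiles one step apart show opposite signs to each other*.

A tile whose long stripe is horizontal has these signs:

| $\theta$ | 0° | 30° | 60° | 90° | 120° | 150° |
|---|:-:|:-:|:-:|:-:|:-:|:-:|
| sign towards $\theta$ | $\alpha$ | $+$ | $+$ | $\beta$ | $-$ | $-$ |
| sign towards $\theta+180^\circ$ | $-\alpha$ | $+$ | $+$ | $-\beta$ | $-$ | $-$ |

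Here $\alpha$ records on which side of the centre the long stripe passes, and $\beta$ records which half of the vertical diameter is blue. Reflection in the horizontal axis changes only $\alpha$, and reflection in the vertical axis changes only $\beta$. Thus placing a tile amounts to choosing a label and two independent *free signs*.

Fix a line, with points $x_n=x+nr$. Read the table in columns 60° apart. A tile labelled $\bar r$ shows opposite signs towards $r$ and $-r$, in an order set by one of its free signs. Of the other two labels, one always shows $(+,+)$ in these directions and the other always shows $(-,-)$.

Let $e_n$ be the sign of the tile at $x_n$ towards $r$. The rules on this line require its sign towards $-r$ to be $-e_{n-1}$. Equivalently, in passing from $e_{n-1}$ to $e_n$, the sequence must

- rise from $-$ to $+$ at a $(+,+)$ tile;
- fall from $+$ to $-$ at a $(-,-)$ tile;
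- stay constant at a tile labelled $\bar r$.

A two-valued sequence with prescribed rises and falls exists exactly when the rises and falls alternate. Hence the labelling of a legal tiling is alternating.

Conversely, given an alternating labelling, orient each line, choose such a sequence on it, and set the free signs accordingly. These choices never conflict, because each free sign belongs to exactly one line: $\alpha$ to the line through the tile's centre parallel to its long stripe, and $\beta$ to the perpendicular one. The resulting tiling is legal. ∎

## 3. Existence

Every nonzero $x\in L$ is uniquely $2^jy$ with $j\ge0$ and $y\in L\setminus 2L$. Define its *last nonzero binary digit* to be
$$d(x)=\bar y.$$
Give $d(0)$ any nonzero value.

**Lemma 2.** *The labelling $d$ is alternating.*

*Proof.* Extend a step $r$ to a basis $r,s$ of $L$. A line in direction $r$ consists of the points $nr+ms$, with $m$ fixed and $n\in\mathbb Z$.

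If $m=0$, every point other than the origin has label $\bar r$, so there is nothing to check.

Otherwise, let $2^j$ be the largest power of $2$ dividing $m$. Then
$$
d(nr+ms)=\begin{cases}\bar r&\text{if }2^j\nmid n,\\[2pt] \bar s+(n/2^j)\,\bar r&\text{if }2^j\mid n.\end{cases}
$$
The terms other than $\bar r$ are alternately $\bar s$ and $\bar s+\bar r$. ∎

## 4. Nonperiodicity

**Lemma 3.** *For every alternating labelling $c$ there is a point $p\in L$ such that*
$$c(x)=\bar x+\bar p\qquad\text{for all }x\notin p+2L.\tag{1}$$

*Proof.* Alternation, applied to consecutive points of a line, gives:
$$\text{if $x-y$ is a step and $c(x)=c(y)$, then $c(x)=\bar x+\bar y$.}\tag{2}$$

Say that $x$ *votes* for the residue $\bar x+c(x)$. No point votes for its own residue.

A *rhombus* consists of the four vertices of two unit lattice triangles that share an edge. Any two of its points differ by a step, so it contains each of the four residues exactly once.

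*Claim: in every rhombus, three points cast the same vote.*

There are four points and three labels, so two points $x,y$ have the same label $k$. Call the other points $z,w$. By (2), and because the four residues sum to zero,
$$k=\bar x+\bar y=\bar z+\bar w.$$
So $x$ votes for $\bar y$, and $y$ votes for $\bar x$.

Since $\bar x+\bar z\ne k$, (2) gives $c(z)\ne k$. Likewise $c(w)\ne k$. Also $c(z)\ne c(w)$, since by (2) a common label would be $\bar z+\bar w=k$. Thus $c(z),c(w),k$ are the three nonzero residues, and
$$c(z)+c(w)=k=\bar z+\bar w.$$
This says that $z$ and $w$ cast the same vote. That vote is neither $\bar z$ nor $\bar w$, so it is $\bar x$ or $\bar y$. It therefore agrees with the vote of $y$ or of $x$, which proves the claim.

By the claim, every unit triangle has a majority vote, and two triangles sharing an edge have the same majority vote. Hence all triangles have the same majority vote, say $\bar p$, and this residue receives three votes in every rhombus. The point of residue $\bar p$ cannot vote for it, so the other three points do. Every point lies in a rhombus, and (1) follows. ∎

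**Proof of the theorem.** Lemmas 1 and 2 give a legal tiling.

A translation that preserves a legal tiling lies in $L$ and is a period of its labelling. By Lemma 1, it suffices to show that no alternating labelling has a nonzero period.

Suppose otherwise. Among all alternating labellings and their nonzero periods, choose a labelling $c$ and a period $t\in L$ with $|t|$ least. Take $p$ from Lemma 3.

Choose $x$ so that neither $x$ nor $x+t$ lies in $p+2L$. This excludes at most two of the four residues. By (1), the equality $c(x+t)=c(x)$ gives $\bar t=0$. So $t/2\in L$, and $t/2$ is a period of the labelling
$$c'(y)=c(p+2y).$$

The labelling $c'$ is alternating. Indeed, on any line $p+2y+\mathbb Zr$, the points $p+2y+nr$ with $n$ odd have label $\bar r$ by (1). They are deleted in the alternation test for $c$. The points with $n$ even carry exactly the labels of $c'$ along $y+\mathbb Zr$.

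Since $0<|t/2|<|t|$, this contradicts the choice of $t$. ∎

## 5. Remark: the hierarchy

The proof is complete, but the same lemmas also give the hierarchy of honeycombs found in [1]. Let $c$ be alternating, and apply Lemma 3 successively to $c,c',c'',\dots$. This produces nested cosets
$$L=C_0\supset C_1\supset C_2\supset\cdots,\qquad C_n=p_n+2^nL,$$
such that
$$c(x)=d(x-p_n)\qquad\text{for }x\in C_{n-1}\setminus C_n.$$
The set $C_{n-1}\setminus C_n$ is the set of level $n$ tiles of [1]. The sequence $(C_n)$ is the 2-adic parameter of [5].
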